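\documentclass[preprint,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\GP}{\operatorname{GVAL}[\poly]}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pull}{\operatorname{pull}}
\newcommand{\saw}{\operatorname{saw}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\oo}[2]{\left]#1,#2\right[}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of Uniform Approximation by the General Purpose Analog Computer}
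\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bournez, Gra\c{c}a and Pouly showed that Shannon's General Purpose Analog Computer (GPAC), with polynomially bounded variables, can uniformly approximate piecewise defined and periodic functions over unbounded domains. Their proof goes through eleven auxiliary functions, which imitate the sign, the absolute value, the maximum, rounding and other operations.

We give a short, self-contained proof of the same statements. For piecewise functions, a single sigmoid per piece both selects the piece and keeps its argument in the right interval. For periodic functions, it is enough to substitute $\arcsin(\sin x\,\tanh(N\cos x))$ for $x$. We also shorten the proofs that the constants stay in the base field and that generable functions are analytic.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The GPAC is the idealization, due to \citet{Sha41}, of the Differential Analyzer. It is a circuit made of constants, adders, multipliers and integrators. In the version of the model fixed by \citet{GC03}, after work of \citet{Pou74}, the outputs of such circuits are the components of solutions of differential equations $y'=p(y)$ with $p$ polynomial. These outputs are called \emph{generable}.

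\citet{BGP17} extended the model to several inputs and singled out the class $\GP$, in which every internal variable is polynomially bounded. Their main theorem goes beyond Shannon's approximation on compact sets. Say that $f$ is \emph{approximable} if one function $g(x,\mu,\lambda)$ in $\GP$ is within $e^{-\mu}$ of $f(x)$ whenever $x$ is at distance at least $1/\lambda$ from a given set of exceptions. The theorem has two parts. A function made of finitely many approximable pieces is approximable, and so is a periodic function that is approximable on one period. In both cases the junction points are added to the exceptions. The purpose of this paper is to prove these two statements (Theorems~\ref{th:piecewise} and~\ref{th:periodic}) more simply.

The difficulty is that the approximation of a piece is only defined over its own interval. One therefore needs a map that sends every input into this interval and moves the relevant inputs by an exponentially small amount, without using exponentially large variables. \citet{BGP17} assemble such maps from approximate versions of the usual programming operations. We write them down directly. If $g_i$ approximates the $i$th piece, or $g$ approximates the period $\oo{-\frac\pi2}{\frac\pi2}$, our approximations are
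\[
\sum_i\chi_i\,g_i\big(m_i+\chi_i\cdot(x-m_i),\,t,\,t\big)
\qquad\text{and}\qquad
g\big(\arcsin(\sin x\,\tanh(t^2\cos x)),\,t,\,t\big).
\]
Here $m_i$ is a point of the $i$th interval, $\chi_i$ is a sigmoid close to the indicator function of that interval, and $t=C+x^2+2\mu+\lambda$. Every error is at most $\poly(t)e^{-t}$, so no precision has to be passed from one construction to the next.

Several ingredients have precedents. The definitions, the use of sigmoid weights, the plan of correcting the argument and applying the mean value theorem, and the chain rule arguments of Section~\ref{sec:stability} all come from \citet{BGP17}. We know of no other proof of their theorem, and their rounding lemma is reused by \citet{BP20}. The closest relative of our sawtooth is the function $x-\frac1{2\pi}\arcsin\big((1-e^{-y-2})\sin2\pi x\big)$ of \citet[Section~3]{GZ21}, which rounds numbers lying within $\frac15$ of an integer. It cannot serve here: it covers only part of the period, and its second derivative at $x=\frac14$ grows exponentially with $y$. Our factor $\tanh(N\cos x)$ removes both obstacles. That a triangle wave times a square wave is a sawtooth is folklore. \citet[Section~3]{BB23} use a variable times a sigmoid to approximate ramp functions. Finally, our first formula is an analytic form of the ``double where'' idiom of array programming, in which the same mask is applied to the input and to the output of a branch.

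The plan is the following.
\begin{itemize}
\item Section~\ref{sec:generable} recalls the definitions, and Section~\ref{sec:stability} proves the closure properties we use.
\item Section~\ref{sec:analytic} gives a short proof of the companion result that generable functions are analytic. Nothing else depends on it.
\item Section~\ref{sec:zoo} builds the two maps and proves the approximation theorems.
\item Section~\ref{sec:fields} checks that the constants belong to the base field.
\end{itemize}
No result of \citet{BGP17} is assumed. Their study of the smallest generable field is a separate matter, which we neither use nor revisit.

\subsection{Notations}

We write $\oo ab$ for an open interval, $\norm{\cdot}$ for the maximum norm and $J_y$ for the Jacobian matrix of $y$. A \emph{domain} is a nonempty, open and connected subset of some $\R^d$. The distance from $x$ to a set $\Gamma$ is $\dist(x,\Gamma)$, with $\dist(x,\varnothing)=+\infty$. Each occurrence of $\poly$ stands for a polynomial with nonnegative coefficients. It may depend on the functions under discussion, but never on their arguments. The logistic sigmoid is $\sigma(u)=e^u/(1+e^u)$. It is increasing, takes values in $\oo01$, and satisfies
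\begin{equation}\label{eq:sigma}
1-\sigma(u)=\sigma(-u)\leqslant e^{-u}.
\end{equation}

\section{Generable functions}\label{sec:generable}

Let $\K$ be a subfield of $\R$. It is convenient to give a name to the vector of all the variables of a GPAC.

\begin{definition}[Generable function]
A \emph{system} on a domain $D\subseteq\R^d$ is a $C^1$ map $y:D\to\R^n$ such that:
\begin{itemize}
\item $J_y=p(y)$ on $D$, for some matrix $p$ of polynomials with coefficients in $\K$;
\item $y(x_0)\in\K^n$ for some $x_0\in D\cap\K^d$, called the \emph{base point}.
\end{itemize}
A function $f:D\to\R^\ell$ is \emph{generable} if it consists of the first $\ell$ components of a system $y$. We write $f\in\GP$ if $y$ can be chosen with $\norm{y(x)}\leqslant\poly(\norm x)$ on $D$.
\end{definition}

\begin{definition}[Generable field]
The field $\K$ is \emph{generable} if $y(\K)\subseteq\K^n$ for every system $y:\R\to\R^n$ with base point $0$.
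\end{definition}

As in \citet{BGP17}, $\K$ is an arbitrary generable field in everything that follows.

\begin{example}[Elementary functions and $\pi$]\label{ex:elementary}
A polynomial map $q$ with coefficients in $\K$ is in $\GP$ on any domain, because $(q(x),x)$ is a system. The functions $\sin$, $\cos$, $\tanh$ and $\sigma$ are in $\GP$, because they are bounded, rational at $0$, and satisfy
\[
\sin'=\cos,\qquad\cos'=-\sin,\qquad\tanh'=1-\tanh^2,\qquad\sigma'=\sigma(1-\sigma).
\]
The map $y(s)=\big(\arctan s,\frac1{1+s^2},s\big)$ satisfies $y(0)=(0,1,0)$ and $y'=(y_2,-2y_3y_2^2,1)$. Hence $\pi=4\arctan1\in\K$.
\end{example}

\section{Stability properties}\label{sec:stability}

We need one fact about constants: a system takes values in $\K^n$ at \emph{every} point of $D\cap\K^d$. This is Lemma~\ref{lem:constants}, whose proof uses only Section~\ref{sec:generable}.

\begin{lemma}[Stability]\label{lem:stability}
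The class $\GP$ is closed under pairing of functions with the same domain, composition, sums, products and restriction to a smaller domain. Its members and their first partial derivatives are polynomially bounded.
\end{lemma}

\begin{proof}
Let $y$ and $z$ be polynomially bounded systems for $f$ and $g$, with $J_y=p(y)$, and let $x_0$ be the base point of $z$. The entries of $J_g$ are polynomials in $z$ over $\K$, which gives the last assertion.

If $f$ and $g$ have the same domain, then $y(x_0)$ has coordinates in $\K$ by Lemma~\ref{lem:constants}. After reordering, $(y,z)$ is thus a polynomially bounded system for $(f,g)$.

If $g$ takes values in the domain of $f$, let $h=y\circ g$. Then $J_h=p(h)J_g$ is polynomial in $(h,z)$, and $\norm{h(x)}\leqslant\poly(\poly(\norm x))$. The coordinates of $g(x_0)$ are in $\K$, hence so are those of $h(x_0)$ by Lemma~\ref{lem:constants}. Thus $(h,z)$ is a polynomially bounded system for $f\circ g$.

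Sums, products and restrictions are compositions with polynomial maps.\qed
\end{proof}

\begin{remark}[ODE solving]
Closure under ODE solving, which we do not need, is the same computation. Suppose that $f=(y_1,\ldots,y_\ell)$ with $J_y=p(y)$, and that $u'=f(u,x)$ for a $C^1$ control $x$. Then $h=y(u,x)$ satisfies the polynomial equations $u'=(h_1,\ldots,h_\ell)$ and $h'=p(h)\,(h_1,\ldots,h_\ell,x')$. Any bound on $y$ gives a bound on $h$, and by Lemma~\ref{lem:constants} the initial value of $h$ has coordinates in $\K$ if that of $(u,x)$ does.
\end{remark}

\section{Analyticity of generable functions}\label{sec:analytic}

The next result shows that piecewise defined functions cannot in general be generated exactly. \citet{BGP17} approach it through the multivariate Fa\`a di Bruno formula. The classical method of differentiating the equation repeatedly is enough.

\begin{proposition}[Analyticity]
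Every system, and hence every generable function, is real analytic.
\end{proposition}

\begin{proof}
Let $J_y=p(y)$ on $D\subseteq\R^d$. For a polynomial $Q$, let $|Q|_1$ be the sum of the absolute values of its coefficients. Choose $\delta\geqslant1$ bounding every $\deg p_{ij}$ and every $|p_{ij}|_1$. We have $\partial_j(Q(y))=\tilde Q(y)$, where $\tilde Q=\sum_ip_{ij}\partial_iQ$ satisfies
\[
\deg\tilde Q\leqslant\deg Q+\delta,\qquad|\tilde Q|_1\leqslant\delta\,\deg(Q)\,|Q|_1 .
\]
By induction, each partial derivative of order $k$ of a component of $y$ exists and equals $Q(y)$ for some $Q$ with $\deg Q\leqslant(k+1)\delta$ and $|Q|_1\leqslant k!\,\delta^{2k}$.

Take a closed ball in $D$ with center $x$, and $M\geqslant1$ bounding $\norm y$ on it. On this ball the derivatives of order $k$ are bounded by $k!\,C^{k+1}$, where $C=\delta^2M^\delta$. In the Taylor expansion of $y(x+h)$, the terms of degree $k$ therefore have total absolute value at most $C(Cd\norm h)^k$ in each component. The Lagrange remainder of order $k$ obeys the same bound. So the series converges absolutely to $y(x+h)$ for small $h$.\qed
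\end{proof}

\section{A small generable zoo}\label{sec:zoo}

We use two maps, one for each theorem. Each of them forces its input into a prescribed interval, and has a sharpness parameter $N$.

\subsection{Pulling a point into an interval}

Suppose that an interval is described by an inequality $q>0$ and contains a point $m$. We want to keep $x$ when $q(x)>0$ and to replace it by $m$ otherwise. If $q$ is concave, the obvious sigmoid version of this rule never leaves the interval, even during the transition.

\begin{definition}[Pull function]
Let $q:\R\to\R$ be a concave polynomial with coefficients in $\K$, and let $m\in\K$ satisfy $q(m)>0$. For $x,N\in\R$, set
\[
\pull_{q,m}(x,N)=m+\sigma\big(Nq(x)\big)\,(x-m).
\]
\end{definition}

\begin{lemma}[Pull]\label{lem:pull}
The function $\pull_{q,m}$ is in $\GP$. The point $c=\pull_{q,m}(x,N)$ lies between $m$ and $x$, and $q(c)>0$ whenever $N\geqslant1/q(m)$.
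\end{lemma}

\begin{proof}
Membership follows from Example~\ref{ex:elementary} and Lemma~\ref{lem:stability}. With $u=Nq(x)$, the point $c=(m+e^ux)/(1+e^u)$ is a convex combination of $m$ and $x$. Since $q$ is concave and $ue^u\geqslant-1/e$ for all real $u$,
\[
Nq(c)\geqslant\frac{Nq(m)+ue^u}{1+e^u}\geqslant\frac{1-1/e}{1+e^u}>0
\]
as soon as $N\geqslant1/q(m)$.\qed
\end{proof}

\subsection{Sawtooth}

Reduction modulo $\pi$ into $\oo{-\frac\pi2}{\frac\pi2}$ is given by $\arcsin(\sin x\,\operatorname{sgn}(\cos x))$. We replace the sign by a hyperbolic tangent. This also keeps us away from the singularities of $\arcsin$, because the new factor vanishes exactly where $\sin x=\pm1$.

\begin{definition}[Sawtooth function]
For $x\in\R$ and $N>2$, set
\[
\saw(x,N)=\arcsin\big(\sin x\,\tanh(N\cos x)\big).
\]
\end{definition}

\begin{lemma}[Sawtooth]\label{lem:saw}
The function $\saw$ is in $\GP$, is $\pi$-periodic in $x$, and takes values in $\oo{-\frac\pi2}{\frac\pi2}$. For $|x|<\frac\pi2$,
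\[
|\saw(x,N)-x|\leqslant\frac{2e^{-2N\cos x}}{\cos x}.
\]
\end{lemma}

\begin{proof}
Let $v=\sin x\,\tanh(N\cos x)$. We have $|v|<1$, and both factors of $v$ change sign when $\pi$ is added to $x$. This gives the range and the period.

Let $w=(1-v^2)^{-1/2}$. If $|\cos x|\geqslant1/N$, then $1-v^2\geqslant\cos^2x\geqslant N^{-2}$. Otherwise $1-v^2\geqslant1-\tanh^2(1)>\frac14>N^{-2}$. Hence $w\leqslant N$ everywhere. By Lemma~\ref{lem:stability}, $v$ has a polynomially bounded system $z$ on $\R\times\oo2\infty$. For either partial derivative $\partial$,
\[
\partial\saw=w\,\partial v,\qquad\partial w=vw^3\,\partial v,
\]
and $v$ and $\partial v$ are polynomials in $z$ over $\K$. At $(x,N)=(0,3)$ we have $\saw=0$ and $w=1$, and $z$ has coordinates in $\K$ by Lemma~\ref{lem:constants}. So $(\saw,w,z)$ is a polynomially bounded system.

If $|x|<\frac\pi2$, then $v$ lies between $0$ and $\sin x$, where the derivative of $\arcsin$ is at most $1/\cos x$. The estimate follows, since $|\sin x-v|\leqslant1-\tanh(N\cos x)\leqslant2e^{-2N\cos x}$.\qed
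\end{proof}

\subsection{GPAC approximation}

\begin{definition}[GPAC approximation]
Let $I$ be an open interval, $\Gamma\subseteq I$ and $f:I\to\R$. An \emph{approximation of $f$ over $I$ but $\Gamma$} is a function $g\in\GP$, defined at least on $I\times\oo0\infty^2$, such that
\[
|g(x,\mu,\lambda)-f(x)|\leqslant e^{-\mu}
\]
for all $x\in I$ and $\mu,\lambda>0$ with $\dist(x,\Gamma)\geqslant1/\lambda$. If one exists, $f$ is \emph{GPAC-approximable over $I$ but $\Gamma$}.
\end{definition}

A single parameter $t$ can play the roles of $\mu$, of $\lambda$ and of a bound on $x$. Call a pair $(x,t)\in I\times\oo0\infty$ \emph{$\Gamma$-admissible} if $|x|\leqslant t$ and $\dist(x,\Gamma)\geqslant1/t$.

\begin{lemma}[One parameter]\label{lem:one}
Let $I$, $\Gamma$ and $f$ be as above.
\begin{enumerate}
\item[(a)] Let $g$ be an approximation of $f$ over $I$ but $\Gamma$. If $(x,t)$ is $\Gamma$-admissible and $c\in I\cap[-t,t]$, then
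\[
|g(c,t,t)-f(x)|\leqslant e^{-t}+\poly(t)\,|c-x|.
\]
\item[(b)] Let $T\geqslant0$, and let $G\in\GP$ be defined on $I\times\oo T\infty$. If $|G(x,t)-f(x)|\leqslant\poly(t)e^{-t}$ for all $\Gamma$-admissible $(x,t)$ with $t>T$, then $f$ is GPAC-approximable over $I$ but $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By definition $|g(x,t,t)-f(x)|\leqslant e^{-t}$. By Lemma~\ref{lem:stability}, $|\partial_1g(\xi,t,t)|\leqslant\poly(t)$ for $\xi$ between $x$ and $c$. Apply the mean value theorem.

(b) Choose an integer $C>T$ such that the given error bound is at most $e^{-t/2}$ for $t\geqslant C$. Set $g(x,\mu,\lambda)=G(x,t)$ with $t=C+x^2+2\mu+\lambda$. Then $g\in\GP$ by Lemma~\ref{lem:stability}. We have $t\geqslant|x|$ and $t\geqslant\lambda$, so $(x,t)$ is $\Gamma$-admissible whenever $\dist(x,\Gamma)\geqslant1/\lambda$. The error is then at most $e^{-t/2}\leqslant e^{-\mu}$.\qed
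\end{proof}

We can now prove the two theorems of \citet[Section~5.4]{BGP17}.

\begin{theorem}[Piecewise approximability]\label{th:piecewise}
Let $-\infty\leqslant a_0<a_1<\cdots<a_{k+1}\leqslant+\infty$, with $a_1,\ldots,a_k\in\K$. Put $I=\oo{a_0}{a_{k+1}}$ and $I_i=\oo{a_i}{a_{i+1}}$. If $f:I\to\R$ is GPAC-approximable over $I_i$ but $\Gamma_i$ for $0\leqslant i\leqslant k$, then it is GPAC-approximable over $I$ but
\[
\Gamma=\{a_1,\ldots,a_k\}\cup\Gamma_0\cup\cdots\cup\Gamma_k .
\]
\end{theorem}

\begin{proof}
Let $g_i$ be an approximation of $f$ over $I_i$ but $\Gamma_i$. Let
\[
q_i(x)=(x-a_i)(a_{i+1}-x),
\]
where the first factor is replaced by $1$ if $i=0$, and the second by $1$ if $i=k$. Then $q_i$ is concave, has coefficients in $\K$, and $I_i=\{x\in I:q_i(x)>0\}$. Pick rationals $m_i\in I_i$, and $T\geqslant1$ larger than every $|m_i|$ and every $1/q_i(m_i)$. For $x\in I$ and $t>T$, define
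\[
\chi_i=\sigma\big(t^3q_i(x)\big),\qquad
c_i=\pull_{q_i,m_i}(x,t^3),\qquad
G(x,t)=\sum_{i=0}^k\chi_i\,g_i(c_i,t,t).
\]
By Lemma~\ref{lem:pull}, $c_i$ lies between $m_i$ and $x$, hence in $I$, and $q_i(c_i)>0$. Thus $c_i\in I_i$. So $G$ is well defined, and $G\in\GP$ by Lemma~\ref{lem:stability}.

Let $(x,t)$ be $\Gamma$-admissible with $t>T$, and let $j$ be the index with $x\in I_j$. Each of the two factors of each $q_i(x)$ has absolute value at least $1/t$. Hence $t^3q_j(x)\geqslant t$, and $t^3q_i(x)\leqslant-t$ for $i\neq j$. By \eqref{eq:sigma},
\[
1-\chi_j\leqslant e^{-t}\qquad\text{and}\qquad\chi_i\leqslant e^{-t}\quad(i\neq j).
\]
For every $i$ we have $|c_i|\leqslant t$, so $|g_i(c_i,t,t)|\leqslant\poly(t)$. Therefore
\[
|G(x,t)-g_j(c_j,t,t)|\leqslant\poly(t)e^{-t}.
\]
Also $|c_j-x|=(1-\chi_j)|x-m_j|\leqslant2te^{-t}$, so Lemma~\ref{lem:one}(a), applied to $I_j$ and $\Gamma_j$, gives
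\[
|g_j(c_j,t,t)-f(x)|\leqslant\poly(t)e^{-t}.
\]
Add these two bounds and apply Lemma~\ref{lem:one}(b).\qed
\end{proof}

\begin{remark}[Outer endpoints]
The points $a_0$ and $a_{k+1}$ are not exceptions, so the estimate must hold arbitrarily close to them. The proof in \citet{BGP17} begins by extending $f$ by zero, which turns a finite outer endpoint into a junction. As written, it gives the estimate only at distance $1/\lambda$ from such a point. The proof above has no such loss, and does not need $a_0$ or $a_{k+1}$ to lie in $\K$.
\end{remark}

\begin{theorem}[Periodic approximability]\label{th:periodic}
Let $a<b$ be in $\K$, and let $f:\R\to\R$ have period $\tau=b-a$. If $f$ is GPAC-approximable over $\oo ab$ but $\Gamma$, then it is GPAC-approximable over $\R$ but $\Gamma'=(\Gamma\cup\{a,b\})+\tau\Z$.
\end{theorem}

\begin{proof}
Let $\phi(x)=\alpha+\beta x$ with $\alpha,\beta\in\K$ and $\beta>0$. If $g$ approximates $f$, then $g(\phi(x),\mu,\lambda/\beta)$ approximates $f\circ\phi$, with the interval and the exceptions replaced by their preimages. The same holds for $\phi^{-1}$. Since $\pi\in\K$, we may therefore assume that $a=-\frac\pi2$ and $b=\frac\pi2$.

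Let $g$ be an approximation of $f$ over $\oo ab$ but $\Gamma$. For $x\in\R$ and $t>2$, define
\[
G(x,t)=g\big(\saw(x,t^2),t,t\big).
\]
By Lemmas~\ref{lem:saw} and~\ref{lem:stability}, $G$ is well defined and belongs to $\GP$.

Suppose that $\dist(x,\Gamma')\geqslant1/t$. Since $f$, $G(\cdot,t)$ and $\Gamma'$ are $\pi$-periodic, we may assume that $|x|\leqslant\frac\pi2-\frac1t$ when bounding the error. Then $\cos x\geqslant\sin\frac1t\geqslant\frac1{2t}$, and Lemma~\ref{lem:saw} gives $|\saw(x,t^2)-x|\leqslant4te^{-t}$. Both $x$ and $\saw(x,t^2)$ lie in $\oo ab\subseteq[-t,t]$. So Lemma~\ref{lem:one}(a) gives $|G(x,t)-f(x)|\leqslant\poly(t)e^{-t}$, and Lemma~\ref{lem:one}(b) completes the proof.\qed
\end{proof}

\section{Generable fields}\label{sec:fields}

It remains to prove the fact about constants. The hypothesis on $\K$ only concerns systems defined on the whole real line. Like \citet{BGP17}, we reach this case by following a polygonal path. They smooth the entire path and check that it stays in the domain. We treat one segment at a time and oscillate along it, so no estimate is needed.

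\begin{lemma}[Constants]\label{lem:constants}
If $y:D\to\R^n$ is a system on a domain $D\subseteq\R^d$, then $y(D\cap\K^d)\subseteq\K^n$.
\end{lemma}

\begin{proof}
Since $D$ is open and connected, any point of $D\cap\K^d$ is joined to the base point by a polygonal path in $D$. After a small perturbation, the intermediate vertices are rational. So it suffices to consider a segment $[u,v]\subseteq D$ with $u,v\in\K^d$ and $y(u)\in\K^n$, and to show that $y(v)\in\K^n$.

Let $J_y=p(y)$. The function $z(s)=y\big(u+(v-u)\sin^2s\big)$ is defined for all $s\in\R$, and
\[
z(0)=y(u),\qquad z'(s)=2\sin s\,\cos s\;p(z(s))\,(v-u).
\]
Thus $(z,\sin,\cos)$ is a system on $\R$ with base point $0$. Since $\frac\pi2\in\K$ by Example~\ref{ex:elementary}, and $\K$ is generable, $y(v)=z(\frac\pi2)\in\K^n$.\qed
\end{proof}

\end{document}
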